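\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{cite}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A sharp dimension bound for shadowing under the $C^0$ transversality condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Axiom A diffeomorphisms whose stable and unstable manifolds are $C^0$ transverse. We prove that in dimensions up to six all of them have the shadowing property, and that every closed manifold of dimension at least seven carries one which does not.
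\end{abstract}
\textbf{keywords:} shadowing, Axiom A, $C^0$ transversality, heteroclinic trajectory.

\section{Introduction}

A dynamical system has the shadowing property if each of its sufficiently accurate approximate trajectories stays near an exact one. Accounts of the subject can be found in the books \cite{PilBook, PilSakBook}.

The basic sufficient conditions come from hyperbolic theory. Shadowing holds near a hyperbolic set \cite{Ano, Bow}, and it holds globally for Axiom A diffeomorphisms with the strong transversality condition \cite{Rob, Saw}. Topological conjugacy preserves shadowing but does not preserve transversality, so one looks for a topological substitute for the latter.

On surfaces such a substitute is known. Sakai \cite{Sak} introduced $C^0$ transversality of curves, and an Axiom A surface diffeomorphism has the shadowing property exactly when its stable and unstable manifolds are $C^0$ transverse \cite{Sak, PilSak}. Petrov and Pilyugin \cite{PetPil} defined $C^0$ transversality in all dimensions: no intersection can be locally removed by a $C^0$ small perturbation. Murakami \cite{Mur} proved that this condition implies shadowing in dimension three, and more generally when all basic sets are attracting or repelling periodic orbits or have codimension one. In arbitrary dimension he obtained shadowing from a stronger, homological condition. These results leave open whether $C^0$ transversality itself is sufficient for shadowing. We are not aware of an answer in any dimension greater than three.

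We answer this question in every dimension. The condition is sufficient if $\dim M \le 6$, and it is not sufficient on any closed manifold with $\dim M \ge 7$.

The example is based on an idea of Tikhomirov \cite{Tikh}. To separate two shadowing properties of flows, he used a saddle which rotates at distance $r$ with speed $1/|\ln r|$. The speed tends to zero, so the system is of class $C^1$, but the total angle is infinite. We replace the rotation by an arbitrary isotopy of infinite duration, performed at the same speed. (Perturbations spread over many iterates also play a role in \cite{BCW}.) Our saddle lies between two nontransverse connections. The first one is irremovable because of infinitely many Klein bottles, which are detected only modulo two. The second one has multiplicity two. The saddle moves the Klein bottles, one after another, to a position in which they miss the second connection. That such a clash of coefficients can destroy a product is classical in dimension theory \cite{Pon}. The positive result uses a degree argument in the spirit of \cite{Mur, ZG}.

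Section \ref{secDef} contains the definitions and the main results. Section \ref{secaux} collects four lemmas, including the one on the slow twist. The example is built in Section \ref{secconstr}. Section \ref{sectrans} verifies its $C^0$ transversality and Section \ref{secnosh} shows that it has no shadowing. The positive results are proved in Section \ref{secsh}, and the lemmas in the Appendix.

\section{Definitions and main results}\label{secDef}

Throughout, $M$ is a smooth closed connected manifold of dimension $n$ with a Riemannian distance $\dist$, and $f$ is a $C^1$ diffeomorphism of $M$.

A sequence $\{z_j\}$ is a \emph{$d$-pseudotrajectory} if $\dist(f(z_j), z_{j+1}) < d$ for all $j$. It is \emph{$\ep$-shadowed} if there is a point $x$ with $\dist(f^j(x), z_j) < \ep$ for all $j$. The diffeomorphism $f$ has \emph{the shadowing property} if to each $\ep > 0$ corresponds a $d > 0$ such that all $d$-pseudotrajectories $\{z_j\}_{j \in \ZZ}$ are $\ep$-shadowed.

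Let $f$ satisfy Axiom A, that is, let the nonwandering set $\Omega(f)$ be hyperbolic with dense periodic points. Every $x \in M$ lies on the stable manifold of a nonwandering point and on the unstable manifold of a nonwandering point. We denote these manifolds by $W^s(x)$ and $W^u(x)$. They are the images of injective immersions $h^s$, $h^u$ of Euclidean spaces, and neighborhoods in them are understood in the topology of these spaces.

Following \cite{PetPil, Mur}, we call $W^s(x)$ and $W^u(x)$ \emph{$C^0$ transverse at $x$} if for any neighborhoods $U^s$ of $(h^s)^{-1}(x)$ and $U^u$ of $(h^u)^{-1}(x)$ there is $\delta > 0$ such that
$$
\tilde h^s(U^s) \cap \tilde h^u(U^u) \ne \emptyset
$$
for all continuous maps $\tilde h^s$, $\tilde h^u$ which are uniformly $\delta$-close to $h^s$, $h^u$. If this holds at every $x \in M$, then $f$ satisfies \emph{the $C^0$ transversality condition}.

\begin{thm}\label{thmMur}\cite{Mur}
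An Axiom A diffeomorphism with the $C^0$ transversality condition has the shadowing property provided that $\dim W^s(x) \in \{0, 1, n-1, n\}$ for all $x$. In particular, this is so for $n \le 3$.
\end{thm}

Our main result is the following.

\begin{thm}\label{thmMain}
\begin{itemize}
\item[(i)] If $n \le 6$, then every Axiom A diffeomorphism of $M$ with the $C^0$ transversality condition has the shadowing property.
\item[(ii)] If $n \ge 7$, then $M$ admits a $C^1$ diffeomorphism whose nonwandering set consists of finitely many hyperbolic fixed points, which satisfies the $C^0$ transversality condition, and which does not have the shadowing property. For $n \ge 9$ it can be chosen of class $C^\infty$.
\end{itemize}
\end{thm}

Item (i) follows from a criterion valid in all dimensions. Fix a field $\FF$ and a finite polyhedral pair $(P, P')$. Call a continuous map $\Theta: P \to \RR^u$ \emph{nontrivial} on $(P, P')$ if it has no zeros on $P'$ and
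$$
\Theta_*: H_u(P, P'; \FF) \to H_u(\RR^u, \RR^u \setminus \{0\}; \FF)
$$
is nonzero. A nontrivial map has a zero. Nontriviality is preserved by homotopies without zeros on $P'$, and hence by uniformly small perturbations. By the K\"unneth formula, a product of maps which are nontrivial over the same field is nontrivial on the product of the pairs.

Let $u = \codim W^s(x)$. A \emph{defining map} at $x$ is a $C^1$ submersion $v$ of a neighborhood of $x$ in $M$ to $\RR^u$ whose zero set is a neighborhood of $x$ in $W^s(x)$. We call $x$ \emph{$\FF$-essential} if for every small neighborhood $U$ of $x$ in $W^u(x)$ there are a pair $(P, P')$ and a continuous map $\sigma: P \to U$ such that $v \circ \sigma$ is nontrivial. Near $x$, two defining maps differ by a continuous invertible matrix factor. So this property does not depend on $v$, and it is invariant under $f$. Points of transverse intersection are essential over every field.

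\begin{thm}\label{thmHom}
Let $f$ satisfy Axiom A. If there is a field $\FF$ such that all points of $M$ are $\FF$-essential, then $f$ has the shadowing property.
\end{thm}

\begin{remark}
The homological condition of \cite{Mur} corresponds, for $f$ or for $f^{-1}$, to the case where $\FF = \QQ$ and $P$ is an embedded ball centered at $x$. The field in Theorem \ref{thmHom} cannot be allowed to depend on the point: in our example every point is essential over $\QQ$ or over $\ZZ/2$.
\end{remark}

\begin{remark}
The slow twist makes the example only $C^1$. We leave open whether smoother examples exist for $n = 7$ and $n = 8$. The necessity of $C^0$ transversality for shadowing is a separate question, which we do not treat.
\end{remark}

\section{Auxiliary statements}\label{secaux}

The first lemma compares the two notions introduced above.

\begin{lem}\label{lemEss}
Let $f$ satisfy Axiom A and let $x \in M$. Put
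$$
k = \dim (T_xW^s(x) \cap T_xW^u(x)), \qquad m = \codim (T_xW^s(x) + T_xW^u(x)).
$$
\begin{itemize}
\item[(i)] If $x$ is essential over some field, then $W^s(x)$ and $W^u(x)$ are $C^0$ transverse at $x$.
\item[(ii)] If they are $C^0$ transverse at $x$, then $k \ge m$. If in addition $m \le 2$ or $k = m$, then $x$ is $\QQ$-essential.
\end{itemize}
\end{lem}

Since $k + m \le n$, the first case not covered by item (ii) is $k = 4$, $m = 3$, $n = 7$. We now describe a map $\RR^4 \to \RR^3$ for this case.

Write $X = (\zeta, x_3, x_4) \in \CC \times \RR^2 = \RR^4$ and $y = (\omega, y_3) \in \CC \times \RR = \RR^3$. For $\zeta = |\zeta| e^{i\theta} \ne 0$ define real numbers $\tau_1$, $\tau_2$ by
$$
|\zeta| - 2 + i x_3 = e^{i\theta/2}(\tau_1 + i\tau_2).
$$
They change sign together with $e^{i\theta/2}$, so the following objects are well defined:
$$
P_0 = \{\tau_2 = 0, \ \tau_1^2 + x_4^2 \le 1\}, \qquad K = \partial P_0,
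$$
$$
\Delta = \Bigl(\sqrt{\tau_1^2 + x_4^2} - 1\Bigr)^2 + \tau_2^2, \qquad N = \{\Delta \le 1/4\}.
$$
The surface $K$ is a Klein bottle which goes once around the plane $\zeta = 0$. It bounds the compact 3-manifold $P_0$, and $N$ is its closed tubular neighborhood. Both $P_0$ and $N$ lie in $\{1/2 \le |\zeta|, \ |X| < 4\}$. Let $\chi = \exp(-1/(1/4 - \Delta))$ on $\Int N$ and $\chi = 0$ elsewhere. Put
$$
Y(X) = \chi(X) \bigl(i e^{i\theta/2} \tau_1, \ x_4\bigr) \in \CC \times \RR .
$$

\begin{lem}\label{lemY}
\begin{itemize}
\item[(i)] The map $Y$ is of class $C^\infty$, and $\{Y \ne 0\} = \Int N$.
\item[(ii)] The map $Y/|Y|: K \to S^2$ has degree one modulo two.
\item[(iii)] If $X = (\zeta, x_3, x_4) \in N$ and $Y(X) = (\omega, y_3)$, then $\omega^2 \ne c\,\zeta$ for every $c > 0$.
\end{itemize}
\end{lem}

Next we fill a ball with copies of $N$ and move them, one at a time, so that each of them goes around the plane $\zeta = 0$.

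\begin{lem}\label{lemTubes}
Let $B \subset W$ be a closed and an open ball in $\RR^4$ with a common center on the plane $\zeta = 0$. There exist maps
$$
A_i(X) = c_i + r_i X, \quad A'_i(X) = c'_i + r'_i X, \qquad r_i, r'_i > 0, \quad c'_i \in \{\zeta = 0\}, \quad i \ge 1,
$$
and a smooth isotopy $\Phi_t$, $t \ge 0$, supported in $W$, with $\Phi_0 = \id$, such that
\begin{itemize}
\item[(i)] the sets $A_i(N)$ are pairwise disjoint, and $A_i(N \cup P_0) \subset \Int B$;
\item[(ii)] every neighborhood of a point of $Z = B \setminus \bigcup_i A_i(\Int N)$ contains one of the sets $A_i(P_0)$;
\item[(iii)] $\Phi_t \circ A_i = A'_i$ on $N$ for all $t \ge i$.
\end{itemize}
\end{lem}

The last lemma hides such an isotopy in a $C^1$ contraction.

\begin{lem}\label{lemTwist}
Let $\Phi_t$, $t \ge 0$, be a smooth isotopy of $\RR^s$ with $\Phi_0 = \id$, supported in a compact subset of $\{1/2 < |x| < 1\}$, and let $k_0 \ge 10$. There is a nondecreasing sequence $t_k \to \infty$, with $t_k = 0$ for $k \le k_0$, such that the map $w$ defined by
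\begin{equation}\label{eqw}
x + w(x) = 2^{-k}\, \Phi_{t_{k+1}} \Phi_{t_k}^{-1}(2^k x), \qquad 2^{-k-1} < |x| \le 2^{-k}, \quad k \ge 0,
\end{equation}
and by $w = 0$ elsewhere has the following properties. It is of class $C^1$ on $\RR^s$ and of class $C^\infty$ off the origin, it vanishes for $|x| \ge 2^{-k_0}$, $Dw(0) = 0$, and $\|Dw\| \le 1/10$.
\end{lem}

The proof gives $\|Dw(x)\| = O(1/|\ln |x||)$, which is the rate used in \cite{Tikh}.

\section{Construction of the diffeomorphism}\label{secconstr}

Let $n \ge 7$ and $s = n - 3$. Points of $\RR^s \times \RR^3$ are written as $(x, y)$ with $x = (\zeta, x_3, \dots, x_s)$ and $y = (\omega, y_3)$. We identify $\RR^4$ with the subspace $x_5 = \dots = x_s = 0$ of $\RR^s$.

\medskip
\emph{Step 1: a gradient-like flow.} Take a Morse function $V$ on $M$ with one local minimum and one local maximum, whose critical values are distinct and ordered by index. After adding cancelling pairs we may assume that there are three consecutive critical points $q, p, r$ of indices $4, 3, 3$, with $V(q) > V(p) > V(r)$; see \cite{Mil}. For a small $\delta > 0$, choose coordinates centered at $p$ in which
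$$
V = V(p) + \delta(|x|^2 - |y|^2), \qquad |x|, |y| \le 3.
$$
Put $M^+ = \{V \le V(p) + \delta\}$ and $M^- = \{V \le V(p) - \delta/4\}$. The boundaries of these sets are connected, since each of them is built from a ball by attaching handles of indices $1, 2, 3$.

Let $\phi_t$ be a smooth gradient-like flow along which $V$ decreases. We require its rest points to be hyperbolic, and its field to equal $(-x \ln 2, \, y \ln 2)$ near the cross $\{|x| \le 2, y = 0\} \cup \{x = 0, |y| \le 2\}$. Trajectories close to the cross need a long time to get from $\partial M^+$ to $\partial M^-$. So, by slowing the flow down away from the cross, we achieve $M^- \subset \Int \phi_1(M^+)$. The open sets
$$
S^\pm = \Int M^\pm \setminus \phi_1(M^\pm)
$$
are then disjoint and connected. The set $S^+$ contains $\{1/2 < |x| < 1, y = 0\}$, and $S^-$ contains $\{x = 0, 1/2 < |y| < 1\}$. We have $\phi_1(x, y) = (x/2, 2y)$ on a neighborhood $U$ of the smaller cross $\{|x| \le 1, y = 0\} \cup \{x = 0, |y| \le 1/2\}$.

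\medskip
\emph{Step 2: the twist.} Apply Lemma \ref{lemTubes} to the balls $B \subset W$ of radii $1/16$ and $1/8$ centered at $(0, 3/4, 0) \in \RR^4$. Extend $\Phi_t$ to $\RR^s$ by multiplying its generating field by a cutoff function of $(x_5, \dots, x_s)$, so that the support stays in a compact part of $\{1/2 < |x| < 1\}$. Apply Lemma \ref{lemTwist} with $k_0$ so large that the box $\{|x| \le 2^{-k_0}, |y| \le 1/8\}$ lies in $U$. Let $\kappa: \RR^3 \to [0, 1]$ be smooth, with $\kappa = 1$ for $|y| \le 1/16$ and $\kappa = 0$ for $|y| \ge 1/8$. Define
\begin{equation}\label{eqg}
g(x, y) = \Bigl(\frac{x + \kappa(y) w(x)}{2}, \ 2y\Bigr) \quad \mbox{on } U,
\end{equation}
and $g = \phi_1$ outside the box. Since $\|Dw\| \le 1/10$, the map $g$ is a $C^1$ diffeomorphism. It is $C^\infty$ outside the disc $\{x = 0, |y| \le 1/8\}$, and $Dg(p) = D\phi_1(p)$. The function $V$ strictly decreases under $g$ except at the critical points. Hence these points form the chain recurrent set of $g$.

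\medskip
\emph{Step 3: two discs.} For each $i$ choose $k_i$ with $t_{k_i} \ge i$. Put
$$
F = \sum_{i \ge 1} \ep_i \, Y \circ A_i^{-1},
$$
where the numbers $\ep_i > 0$ are so small that the series converges in $C^\infty$,
\begin{equation}\label{eqeps}
2^{k_i} \ep_i \max |Y| \le 1/16,
\end{equation}
\begin{equation}\label{eqU}
\bigl\{|x| \le 1, \ |y|^2 \le 1/4 + |x|^2, \ |x||y| \le \max |F| \bigr\} \subset U,
\end{equation}
and the 4-disc
$$
D^u = \{(X, F(X)): X \in B\}
$$
lies in $S^+$. The zero set of $F$ in $B$ is $Z$. For a small $\delta_1 > 0$ the $s$-disc
$$
D^s = \{(x, y): \ \zeta = \omega^2, \ y_3 = 3/4, \ |\omega|^2 + x_3^2 + \dots + x_s^2 \le \delta_1^2\}
$$
lies in $S^-$.

The 4-dimensional unstable manifold of $q$ for $g$ meets $S^+$, and the $s$-dimensional stable manifold of $r$ meets $S^-$. By the disc theorem \cite[Theorem 8.3.1]{Hir} there are $C^\infty$ diffeomorphisms $h_\pm$, compactly supported in $S^\pm$, such that $h_+^{-1}(D^u)$ lies in the former manifold and $h_-(D^s)$ lies in the latter. Put $f_1 = h_+ \circ g \circ h_-$. For this map $D^u \subset W^u(q)$ and $D^s \subset W^s(r)$.

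Since $f_1(M^\pm) = \phi_1(M^\pm) \subset \Int M^\pm$, the chain recurrent set of $f_1$ misses $S^\pm$. So $f_1 = g$ on this set. A diffeomorphism restricted to its chain recurrent set is chain recurrent, and therefore this set consists of the critical points of $V$.

\medskip
\emph{Step 4: general position.} Let $O$ be the complement of the union of the sets
$$
M_0 = M^+ \setminus \Int \phi_1(M^-), \qquad \Pi^u = \bigcup_{k \ge 1} f_1^{-k}(D^u), \qquad \Pi^s = \bigcup_{k \ge 1} f_1^{k}(D^s),
$$
and of small closed balls around the fixed points other than $p$. The set $O$ is open. The following relative form of the Kupka--Smale theorem is proved in the Appendix.

\begin{lem}\label{lemKS}
There is a $C^\infty$ diffeomorphism $h$, arbitrarily close to the identity and equal to it outside $O$, such that the stable and unstable manifolds of $f = h \circ f_1$ are transverse along every trajectory which meets $O$.
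\end{lem}

The diffeomorphism $f$ has the following properties.

\begin{enumerate}
\item[\textbf{(F1)}] The chain recurrent set of $f$ consists of finitely many hyperbolic fixed points.
\item[\textbf{(F2)}] $f(M^\pm) = \phi_1(M^\pm)$, and $f = g$ on $M^+ \setminus M^-$.
\item[\textbf{(F3)}] $D^u \subset W^u(q)$ and $D^s \subset W^s(r)$, and both discs have full dimension in these manifolds.
\item[\textbf{(F4)}] A trajectory of nontransverse intersection either goes from $q$ to $p$ through $D^u$, or goes from $p$ to $r$ through $D^s$, or meets both $D^u$ and $D^s$.
\end{enumerate}

Property (F1) holds for $f_1$ and is $C^1$ open. Properties (F2) and (F3) hold because $h$ is the identity on $M_0 \cup \Pi^u \cup \Pi^s$. To check (F4), take a nonconstant trajectory which avoids $O$. It is a trajectory of $f_1$ going from a fixed point $o$ to a fixed point $o' \ne o$. Suppose that $o \ne p$, and consider the first point of the trajectory outside the ball around $o$. The balls are small, so this point lies in no ball and not in $M_0$. It does not lie in $\Pi^s$, since no earlier point lies in $D^s$. Hence it lies in $\Pi^u$, which means that $o = q$ and the trajectory meets $D^u$. In the same way, if $o' \ne p$, then $o' = r$ and the trajectory meets $D^s$.

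The purpose of the twist is to exclude the last alternative in (F4).

\begin{proposition}\label{propMiss}
No trajectory of $f$ meets both $D^u$ and $D^s$.
\end{proposition}

\begin{proof}
Let $(x^k, y^k) = f^k(X, F(X))$ with $X \in B$. By (F2), this trajectory can meet $S^-$ only at the first moment $k > 0$ when it enters $M^-$. If $X \in Z$, then $y^k = 0$ for all $k \ge 0$ and the trajectory tends to $p$.

Otherwise $X = A_i(X_0)$ with $X_0 \in \Int N$. We claim that up to and including the moment of entrance to $M^-$,
\begin{equation}\label{eqorb}
x^k = 2^{-k} \Phi_{t_k}(X), \qquad y^k = 2^k \ep_i Y(X_0).
\end{equation}
Suppose that \eqref{eqorb} holds for some $k$ and $(x^k, y^k) \notin M^-$. By \eqref{eqU} this point lies in $U$, so its image is given by \eqref{eqg}. If $k < k_i$, then $\kappa(y^k) = 1$ by \eqref{eqeps}, and \eqref{eqw} gives \eqref{eqorb} for $k + 1$. If $k \ge k_i$, then $\Phi_{t_k}(X) = \Phi_{t_{k+1}}(X) = A'_i(X_0)$. Hence $w(x^k) = 0$, and \eqref{eqorb} follows for $k + 1$ whatever the value of $\kappa$.

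At the moment of entrance $|y^k| \ge 1/2$, so $k > k_i$ and $x^k = 2^{-k} A'_i(X_0)$. Thus the $\zeta$-coordinate of $x^k$ is a positive multiple of that of $X_0$. The $\omega$-coordinate of $y^k$ is a positive multiple of that of $Y(X_0)$. By Lemma \ref{lemY}(iii), the equation $\zeta = \omega^2$ fails at $(x^k, y^k)$.
\end{proof}

\emph{The smooth version.} If $n \ge 9$, there is room to avoid the twist. Take $w = 0$ and place $B$ in the subspace with coordinates $x_3, \dots, x_6$, with center at $x_3 = 3/4$. Let $G = \sum \ep_i (\chi \zeta) \circ A_i^{-1}$, where $\chi\zeta$ is regarded as a function on the model space $\RR^4$. Replace $D^u$ by the disc
$$
\{\zeta = G(X), \ (x_3, \dots, x_6) = X, \ x_7 = \dots = x_s = 0, \ y = F(X): \ X \in B\}.
$$
For small $\ep_i$, Steps 3 and 4 now give a $C^\infty$ diffeomorphism with properties (F1)--(F4). Proposition \ref{propMiss} remains true. Indeed, the passage near $p$ is linear, and for $X = A_i(X_0)$ with $X_0 \in \Int N$ the $\zeta$-coordinate of $x^k$ is $2^{-k} \ep_i \chi(X_0)$ times that of $X_0$. The next two sections apply to both versions.

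\begin{thm}\label{thmTrans}
The diffeomorphism $f$ satisfies the $C^0$ transversality condition.
\end{thm}

\begin{thm}\label{thmNoSh}
The diffeomorphism $f$ does not have the shadowing property.
\end{thm}

Together with (F1), these two theorems prove Theorem \ref{thmMain}(ii).

\section{$C^0$ transversality}\label{sectrans}

We prove Theorem \ref{thmTrans}. By Lemma \ref{lemEss}(i) it is enough to show that every point is essential over some field. By (F4) and Proposition \ref{propMiss}, only two cases have to be considered.

\medskip
Case 1: a point of $D^u \cap W^s(p)$. It is the point of $D^u$ over some $X \in Z$. The coordinate $y$ is a defining map at this point, and its restriction to $D^u$ is $F$. By Lemma \ref{lemTubes}(ii), there are sets $A_i(P_0) \subset B$ arbitrarily close to $X$. The tubes are disjoint, so $F \circ A_i = \ep_i Y$ on $K = \partial P_0$. By Lemma \ref{lemY}(ii), the map $F \circ A_i$ is nontrivial on $(P_0, K)$ over $\ZZ/2$. Hence the point is $\ZZ/2$-essential.

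\medskip
Case 2: a point of $D^s \cap W^u(p)$. By (F2), $W^u(p) \cap S^- = \{x = 0, \, 1/2 < |y| < 1\}$. So the only such point is
$$
\beta = \{x = 0, \ \omega = 0, \ y_3 = 3/4\}.
$$
The map $(\zeta - \omega^2, \, y_3 - 3/4)$ is a defining map at $\beta$. Its restriction to $W^u(p)$ is $(-\omega^2, \, y_3 - 3/4)$, which has an isolated zero of degree $2$ at $\beta$. Hence $\beta$ is $\QQ$-essential. \qed

\section{Absence of shadowing}\label{secnosh}

We prove Theorem \ref{thmNoSh}. Let $\alpha$ be the point of $D^u$ over some $X \in A_1(\partial N) \subset Z \cap \Int B$. Then $\alpha \in W^s(p)$ is an interior point of $D^u$, and $\beta \in W^u(p)$ is an interior point of $D^s$. By (F3) and the stable manifold theorem there is $\ep > 0$ with the following property. Every point whose negative semitrajectory stays $\ep$-close to that of $\alpha$ lies in $D^u$, and every point whose positive semitrajectory stays $\ep$-close to that of $\beta$ lies in $D^s$.

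For $k > 0$ consider the sequence
$$
z_j = \begin{cases}
f^j(\alpha), & j < k, \\
f^{j - 2k}(\beta), & j \ge k.
\end{cases}
$$
Both $f^k(\alpha)$ and $f^{-k}(\beta)$ tend to $p$. So for any $d > 0$ this sequence is a $d$-pseudotrajectory when $k$ is large. A point which $\ep$-shadows it lies in $D^u$, and its $2k$-th iterate lies in $D^s$. This is impossible by Proposition \ref{propMiss}. \qed

\section{Shadowing property}\label{secsh}

Let $f$ satisfy the assumptions of Theorem \ref{thmHom}. Use a metric adapted to the hyperbolic set $\Omega(f)$, and extend the splitting $E^s \oplus E^u$ continuously to a neighborhood of this set. For $\xi \in E^s(z)$ and $\eta \in E^u(z)$ write $e_z(\xi, \eta) = \exp_z(\xi + \eta)$. We need the standard boundary value form of the shadowing lemma.

\begin{lem}\label{lemBVP}
There is a compact neighborhood $\mathcal N$ of $\Omega(f)$ such that for every small $\rho > 0$ the following holds for some $d > 0$. Let $\{z_j\}_{j \in I} \subset \mathcal N$ be a $d$-pseudotrajectory, where $I \subset \ZZ$ is an interval. Prescribe $\xi_{\min I}$ if $I$ has a left end and $\eta_{\max I}$ if $I$ has a right end, both of norm at most $\rho$. Then there is a unique trajectory $e_{z_j}(\xi_j, \eta_j)$, $j \in I$, with these boundary values and with all $|\xi_j|, |\eta_j| \le \rho$. It depends continuously on the boundary values.
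\end{lem}

Apply the lemma to the positive semitrajectory of a point $a$, assuming that it lies in $\mathcal N$. The initial points of the solutions form a graph $\{e_a(\xi, \gamma^s(\xi)): |\xi| \le \rho\}$. By the stable manifold theorem, $\gamma^s$ is of class $C^1$ and this graph is a neighborhood of $a$ in $W^s(a)$. Similarly, a negative semitrajectory of a point $b$ in $\mathcal N$ gives a neighborhood $\{e_b(\gamma^u(\eta), \eta): |\eta| \le \rho\}$ of $b$ in $W^u(b)$.

\begin{proposition}\label{propGlue}
Let $\{z^\nu_j\}_{j \in \ZZ}$ be $d_\nu$-pseudotrajectories with $d_\nu \to 0$. Assume that there are $T > 0$, points $x_1, \dots, x_l$ and moments $t^\nu_1 < \dots < t^\nu_l$ such that
$$
t^\nu_{i+1} - t^\nu_i \to \infty, \qquad z^\nu_{t^\nu_i} \to x_i,
$$
and $z^\nu_j \in \mathcal N$ whenever $|j - t^\nu_i| \ge T$ for all $i$. Then for every $\ep > 0$ the pseudotrajectory $z^\nu$ is $\ep$-shadowed for all large $\nu$.
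\end{proposition}

\begin{proof}
For each fixed $j$ we have $z^\nu_{t^\nu_i + j} \to f^j(x_i)$. Hence $f^j(x_i) \in \mathcal N$ for $|j| \ge T$. After changing $z^\nu$ by amounts which tend to zero, we may assume that $z^\nu_{t^\nu_i + j} = f^j(x_i)$ for $|j| \le T$. Put $b_i = f^{-T}(x_i)$ and $a_i = f^T(x_i)$. Take $\rho$ so small that the solutions in Lemma \ref{lemBVP} are $\ep/2$-close to their pseudotrajectories, and that the trajectory of $e_{b_i}(\xi, \eta)$ with $|\xi|, |\eta| \le \rho$ stays $\ep/2$-close to that of $b_i$ for $2T$ steps. Let $\gamma^u_i$ and $\gamma^s_i$ be the maps described above for $b_i$ and $a_i$.

Apply Lemma \ref{lemBVP} on the intervals
$$
(-\infty, t^\nu_1 - T], \qquad [t^\nu_i + T, t^\nu_{i+1} - T] \quad (1 \le i < l), \qquad [t^\nu_l + T, +\infty),
$$
with boundary values $\xi_i \in E^s(a_i)$ and $\eta_i \in E^u(b_i)$. The solution which ends at the moment $t^\nu_i - T$ ends at a point $e_{b_i}(S^\nu_i, \eta_i)$. The solution which starts at the moment $t^\nu_i + T$ starts at a point $e_{a_i}(\xi_i, U^\nu_i)$. Here $S^\nu_i$ and $U^\nu_i$ are continuous functions of the boundary values. Moreover,
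\begin{equation}\label{eqconv}
S^\nu_i \to \gamma^u_i(\eta_i), \qquad U^\nu_i \to \gamma^s_i(\xi_i)
\end{equation}
uniformly as $\nu \to \infty$. Indeed, the lengths of the intervals tend to infinity. So any limit of solutions, viewed from one of the ends, is a solution along the corresponding semitrajectory of $b_i$ or $a_i$, and such a solution is unique.

Let $G_i = e_{a_i}^{-1} \circ f^{2T} \circ e_{b_i}$. The point $a_i$ is $\FF$-essential, and $\eta - \gamma^s_i(\xi)$ is a defining map at it. Hence there are a pair $(P_i, P'_i)$ and a continuous map $\sigma_i$ from $P_i$ to a small ball in $E^u(b_i)$ with the following property. If
$$
(\Psi^s_i, \Psi^u_i) = G_i\bigl(\gamma^u_i \circ \sigma_i, \, \sigma_i\bigr),
$$
then $|\Psi^s_i|, |\Psi^u_i| < \rho/2$, and $F_i = \Psi^u_i - \gamma^s_i \circ \Psi^s_i$ is nontrivial on $(P_i, P'_i)$.

Let $D_i$ be the closed $\rho$-ball in $E^s(a_i)$. For $(c_i, \xi_i) \in P_i \times D_i$, $1 \le i \le l$, put $\eta_i = \sigma_i(c_i)$. Consider the map $\Theta^\nu$ on $\prod_i (P_i \times D_i)$ with components
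$$
G_i(S^\nu_i, \eta_i) - (\xi_i, U^\nu_i).
$$
At a zero of $\Theta^\nu$ the $l + 1$ solutions fit together to form one trajectory, which shadows $z^\nu$ as required. By \eqref{eqconv}, $\Theta^\nu$ converges uniformly to the product of the maps
$$
\Theta_i(c_i, \xi_i) = \bigl(\Psi^s_i(c_i) - \xi_i, \ \Psi^u_i(c_i) - \gamma^s_i(\xi_i)\bigr).
$$
Deform $\Theta_i$ in two stages. First move the argument of $\gamma^s_i$ linearly from $\xi_i$ to $\Psi^s_i(c_i)$; this does not change the zero set. Then multiply $\Psi^s_i$ in the first component by a factor going from $1$ to $0$. No zeros appear on $(P'_i \times D_i) \cup (P_i \times \partial D_i)$, and the result is $(-\xi_i, F_i(c_i))$. Thus every $\Theta_i$ is nontrivial over $\FF$, and so is their product. Therefore $\Theta^\nu$ has a zero for large $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmHom}]
We first show that $f$ has no cycles. A cycle is given by wandering points $x_1, \dots, x_l$ such that the $\omega$-limit set of $x_i$ and the $\alpha$-limit set of $x_{i+1}$ lie in the same basic set, where $x_{l+1} = x_1$. Basic sets are transitive. So there are arbitrarily accurate pseudotrajectories which follow $x_1, \dots, x_l$ and then $x_1$ again, and which travel inside the basic sets in between. Proposition \ref{propGlue} gives trajectories which visit any prescribed neighborhood of $x_1$ twice. This contradicts the fact that $x_1$ is wandering.

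For an Axiom A diffeomorphism without cycles, the chain recurrent set equals $\Omega(f)$; see \cite{Shub}. Hence the compact set $M \setminus \Int \mathcal N$ is covered by finitely many open sets, none of which can be visited twice by a $d$-pseudotrajectory with small $d$. Thus the number of points of such a pseudotrajectory outside $\mathcal N$ is uniformly bounded.

Suppose that for some $\ep > 0$ there are $d_\nu$-pseudotrajectories $z^\nu$, with $d_\nu \to 0$, none of which is $\ep$-shadowed. The sets $\{j: z^\nu_j \notin \mathcal N\} \cup \{0\}$ have bounded cardinality. Pass to a subsequence along which the cardinality is constant, and each gap between consecutive elements either is constant or tends to infinity. The sets then split into $l$ clusters of bounded length whose mutual distances tend to infinity. Choose a moment $t^\nu_i$ in each cluster, and pass to a further subsequence along which the points $z^\nu_{t^\nu_i}$ converge. Proposition \ref{propGlue} applies and gives a contradiction.
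\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(i)]
In the notation of Lemma \ref{lemEss}, we have $m \le k$ and $k + m \le n \le 6$. So either $m \le 2$ or $k = m = 3$. By item (ii) of that lemma all points are $\QQ$-essential, and Theorem \ref{thmHom} applies.
\end{proof}

\begin{remark}
We always have $k \le \dim W^s(x)$ and $m \le \codim W^s(x)$. So the same proof works in any dimension if every basic set has stable or unstable dimension at most two. This extends Theorem \ref{thmMur}, where the bound is one.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{lemEss}}

Choose coordinates $(v', v) \in \RR^{n-u} \times \RR^u$ centered at $x$ such that $v$ is a defining map.

\medskip
Item (i). Let neighborhoods of $x$ in $W^s(x)$ and $W^u(x)$ be given. Take a closed ball $D \subset \{v = 0\}$ centered at $x$ inside the first one. Take a map $\sigma$ from $P$ to the second one such that $v \circ \sigma$ is nontrivial on $(P, P')$ and $v'(\sigma(P)) \subset \Int D$. The maps
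$$
(c, \xi) \mapsto \bigl(t\, v'(\sigma(c)) - \xi, \ v(\sigma(c))\bigr), \qquad (c, \xi) \in P \times D, \quad t \in [0, 1],
$$
have no zeros on $(P' \times D) \cup (P \times \partial D)$. For $t = 0$ this map is nontrivial, being a product of nontrivial maps. For $t = 1$ it is the difference between a point of $W^u(x)$ and a point of $W^s(x)$. This difference therefore keeps a zero under small perturbations of $h^u$ and $h^s$.

\medskip
Item (ii). If $m = 0$, the intersection is transverse. Let $m \ge 1$. After a linear change of $v$, there are $C^1$ coordinates $(c_1, c_2) \in \RR^{u-m} \times \RR^k$ on $W^u(x)$ in which the restriction of $v$ is $(c_1, F(c_1, c_2))$. Put $F_0 = F(0, \cdot)$, and let $C_1 \times C_2$ be an arbitrarily small product of closed cubes centered at $0$.

There is $\delta > 0$ such that every continuous map $\tilde F_0: C_2 \to \RR^m$ with $|\tilde F_0 - F_0| \le 2\delta$ has a zero. Otherwise, adding $\tilde F_0 - F_0$ to $F$ and extending this correction with compact support, we would get arbitrarily small perturbations of $h^u$ under which $C_1 \times C_2$ misses $\{v = 0\}$. In particular, the image of $F_0$ contains a ball. Since $F_0$ is of class $C^1$, it follows that $k \ge m$.

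Choose a compact polyhedron $L \subset C_2$ with $\{|F_0| \ge \delta\} \subset L \subset \{F_0 \ne 0\}$. The map $\varphi = F_0/|F_0|: L \to S^{m-1}$ does not extend to $C_2$. Indeed, an extension $\tilde\varphi$ would give the map $\max(|F_0|, \delta)\,\tilde\varphi$, which is $2\delta$-close to $F_0$ and has no zeros.

Let $\iota$ generate $\tilde H^{m-1}(S^{m-1}; \ZZ)$. If $m \le 2$ or $k = m$, then the class
$$
\varphi^*\iota \in \tilde H^{m-1}(L; \ZZ) \cong H^m(C_2, L; \ZZ)
$$
is the only obstruction to extending $\varphi$. This is clear for $m = 1$, holds for $m = 2$ because $S^1$ is a $K(\ZZ, 1)$, and is the Hopf extension theorem for $k = m$; see \cite[Chapter 8]{Spa}. So $\varphi^*\iota \ne 0$. In all three cases the group $\tilde H^{m-1}(L; \ZZ)$ is torsion free: this is always so in degrees $0$ and $1$, and for $L \subset \RR^m$ it follows from Alexander duality. Hence $\varphi_*$ is nonzero on $\tilde H_{m-1}(L; \QQ) \cong H_m(C_2, L; \QQ)$. This means that $F_0$ is nontrivial on $(C_2, L)$ over $\QQ$.

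Finally, the homotopy $(c_1, F(tc_1, c_2))$, $t \in [0, 1]$, has no zeros on $(\partial C_1 \times C_2) \cup (C_1 \times L)$. It joins $\id \times F_0$ to the restriction of $v$, which is therefore nontrivial. \qed

\subsection{Proof of Lemma \ref{lemY}}

The functions $\tau_1^2$, $\tau_2^2$ and $e^{i\theta/2}\tau_1$ are single valued and smooth for $\zeta \ne 0$. On $N$ we have $\tau_1^2 + x_4^2 \ge 1/4$. This gives item (i).

On $K$ we have $Y/|Y| = (i e^{i\theta/2}\tau_1, x_4)$. A point $(\omega, y_3) \in S^2$ with $\omega \ne 0$ determines $e^{i\theta} = -\omega^2/|\omega|^2$, $|\zeta| - 2 + ix_3 = -i\omega$ and $x_4 = y_3$. So it has exactly one preimage in $K$, and this preimage depends smoothly on it. This gives item (ii).

On $N$ we have $\zeta \ne 0$ and $\omega^2/\zeta = -\chi^2\tau_1^2/|\zeta| \le 0$. This gives item (iii). \qed

\subsection{Proof of Lemma \ref{lemTubes}}

Let $Q = \{|X| \le 4\}$. Enumerate a countable base of open balls $V_1, V_2, \dots$ of $\RR^4$, and treat them in turn. If the open set $V_j \cap \Int B$ is not covered by the tubes $A_i(N)$ chosen so far, choose the next map $A_i$ so that $A_i(Q)$ lies in the uncovered part. Otherwise do nothing. Then item (i) holds, and $A_i(Q)$ is disjoint from $A_{i'}(N)$ for $i' < i$.

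Suppose that $V_j$ meets $B$ and that nothing was done at step $j$. The connected open set $V_j \cap \Int B$ is covered by finitely many disjoint compact tubes. So it lies in the interior of one of them. That tube is a compact subset of $\Int B$, so $V_j \cap B$ lies in its interior as well, and $V_j$ does not meet $Z$. This proves item (ii).

Choose the maps $A'_i$ so that the balls $A'_i(Q)$ are pairwise disjoint and lie in $W$. Suppose that $\Phi_t$ has been defined for $t \le i - 1$. The open set
$$
W_i = W \setminus \bigcup_{i' < i} A'_{i'}(N)
$$
is connected, since $N$ is a tubular neighborhood of a submanifold of codimension two. Both $\Phi_{i-1} \circ A_i$ and $A'_i$ are orientation preserving embeddings of $Q$ in $W_i$. By \cite[Theorem 8.3.1]{Hir}, an isotopy $\Psi_t$, $t \in [0, 1]$, compactly supported in $W_i$, carries the first embedding to the second. Make it stationary near $t = 0$ and $t = 1$, and put $\Phi_{i-1+t} = \Psi_t \circ \Phi_{i-1}$. The tubes which were placed earlier do not move, so item (iii) holds. \qed

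\subsection{Proof of Lemma \ref{lemTwist}}

Choose constants $1 \le C_1 \le C_2 \le \dots$ such that
$$
\|D(\Phi_{t'}\Phi_t^{-1}) - I\| \le C_J (t' - t), \qquad 0 \le t \le t' \le J.
$$
For $k \ge k_0$ put
$$
t_{k+1} = t_k + \frac{1}{k\, C_J}, \qquad J = \lfloor t_k \rfloor + 2.
$$
If the sequence $t_k$ were bounded, its increments would be at least a constant times $1/k$. This is impossible, because the harmonic series diverges. So $t_k \to \infty$.

The map $w$ vanishes near every sphere $|x| = 2^{-k}$, so it is smooth off the origin. For $2^{-k-1} \le |x| \le 2^{-k}$ we have $w = 0$ if $k < k_0$, and $\|Dw(x)\| \le 1/k$ if $k \ge k_0$. In the latter case also $|w(x)| \le |x|/k$. Hence $w$ is of class $C^1$ at the origin and $Dw(0) = 0$. \qed

\subsection{Proof of Lemma \ref{lemKS}}

The $C^\infty$ diffeomorphisms $h$ which equal the identity outside $O$ and are $C^1$ close to it form a Baire space. For all such $h$, the map $f = h \circ f_1$ has property (F1). Fix compact local stable and unstable discs of the fixed points inside $M_0$ and inside the removed balls. They do not depend on $h$ and are of class $C^\infty$. For $p$ we take the coordinate discs $\{|x| \le 1/2, y = 0\}$ and $\{x = 0, |y| \le 1/4\}$.

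Fix two fixed points $o$, $o'$, an integer $k$ and a compact set $C \subset O$. Consider the trajectory segments of length $k$ which start in $W^u_{loc}(o)$, end in $W^s_{loc}(o')$ and meet $C$. They form a compact set. So the set of those $h$ for which all these segments are segments of transverse intersection is open.

This set is also dense. A segment passes through its point in $C$ only once. Hence an $n$-parameter family of translations, cut off to a small neighborhood of that point, moves the end of the segment in all directions. By compactness, finitely many such families give a finite-dimensional family of perturbations for which the map
$$
(\mbox{parameter}, \ z) \mapsto f^k(z), \qquad z \in W^u_{loc}(o),
$$
is a submersion near all the segments. This map is $C^\infty$ there. Indeed, $f$ fails to be $C^\infty$ only on a part of $W^u_{loc}(p)$, and the restriction of $f$ to this disc is linear. Density now follows from the parametric transversality theorem \cite[Theorem 3.2.7]{Hir}.

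It remains to intersect these open dense sets over all $o$, $o'$, $k$ and over a countable exhaustion of $O$ by compact sets. \qed

\subsection{Proof of Lemma \ref{lemBVP}}

There is $\lambda < 1$ such that the following holds if $\mathcal N$, $\rho$ and $d$ are small. In the charts $e_{z_j}$ and $e_{z_{j+1}}$ the map $f$ has the form
$$
(\xi, \eta) \mapsto \bigl(L^s_j \xi + R^s_j(\xi, \eta), \ L^u_j \eta + R^u_j(\xi, \eta)\bigr), \qquad |\xi|, |\eta| \le \rho,
$$
where $\|L^s_j\|, \|(L^u_j)^{-1}\| \le \lambda$, the maps $R^{s}_j$, $R^u_j$ are $(1 - \lambda)/2$-Lipschitz in the norm $\max(|\xi|, |\eta|)$, and their values at $0$ are $O(d)$. The required trajectories are the fixed points of the operator
$$
\xi'_{j+1} = L^s_j \xi_j + R^s_j(\xi_j, \eta_j), \qquad \eta'_j = (L^u_j)^{-1}\bigl(\eta_{j+1} - R^u_j(\xi_j, \eta_j)\bigr),
$$
with the prescribed boundary values kept fixed. If $d$ is small compared with $\rho$, this operator maps the $\rho$-ball in the supremum norm to itself. It contracts this ball with factor at most $(1 + \lambda)/2$, and it depends continuously on the boundary values. \qed

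\end{document}
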